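\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\skw}{\operatorname{skw}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RM}{\mathcal{R}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[A linear penalty-free element in three dimensions]
{A piecewise linear, penalty-free finite element for nearly incompressible
elasticity and Stokes flow on general tetrahedral meshes}
\author{Claude}
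\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a subspace of the linear Crouzeix--Raviart space that contains the
continuous linear elements, satisfies Korn's inequality, and is inf-sup stable
with piecewise constant pressures. Such a space has been known in the plane
since the work of Kouhia and Stenberg. In three dimensions, earlier
constructions need higher degrees, penalty terms or split meshes. Ours works on
every shape regular simplicial mesh in any dimension $d\ge3$, with Dirichlet,
traction or mixed boundary conditions. It has $d$ unknowns per vertex and at
most one per facet. The Korn inequality rests on the fact that the discrete
vorticity is divergence-conforming, so that the strain controls all tangential
jumps. The resulting method has no parameters, and its error estimates are
optimal, locking-free and pressure robust.
\end{abstract}
\maketitle

\section{Introduction}

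This paper presents a piecewise linear finite element for nearly incompressible
solids and incompressible fluids in three or more dimensions. Let
$\Omega\subset\rr^d$, $d\ge3$, be a bounded connected Lipschitz polyhedron. Its
boundary consists of a closed part $\Gamma_D$ and the remainder $\Gamma_N$,
either of which may be empty. We seek a {\em displacement} or {\em velocity}
$u$ and a {\em pressure} $p$ with
\begin{subequations}\label{eq:pde}
\begin{alignat}{2}
 -\div(2\mu\,\eps(u))+\nabla p&=f &&\quad\text{in }\Omega,\\
 \div u+\lambda^{-1}p&=0 &&\quad\text{in }\Omega,\\
 u&=0 &&\quad\text{on }\Gamma_D,\\
 (2\mu\,\eps(u)-pI)n&=g &&\quad\text{on }\Gamma_N.
\end{alignat}
\end{subequations}
Here $\eps(u)$ is the symmetric part of $\nabla u$, the function $\mu$
satisfies $0<\mu_0\le\mu\le\mu_1$, and $\lambda\in(0,\infty]$ is a constant.
Finite $\lambda$ gives linear elasticity and $\lambda=\infty$ gives Stokes
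flow. If $\mu$ varies or $\Gamma_N\neq\emptyset$, the symmetric gradient cannot
be traded for the full gradient, and a discretization needs Korn's inequality.

The two standard linear elements fail for opposite reasons. Continuous linear
elements satisfy Korn's inequality, but they lock as $\lambda\to\infty$. The
Crouzeix--Raviart space \cite{CR} is inf-sup stable with piecewise constant
pressures, but it violates Korn's inequality, as Falk showed \cite{Falk}. In the
plane, Kouhia and Stenberg \cite{KS} found a space between the two that has both
properties, by taking one continuous and one nonconforming component. Their
result raises the following question. {\em Does every shape regular tetrahedral
mesh carry a space between the continuous linear elements and the
Crouzeix--Raviart space that satisfies both Korn's inequality and the inf-sup
condition, with uniform constants?}

Hu and Schedensack \cite{HS} showed that both direct extensions of \cite{KS}
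fail. One nonconforming component is too few for the inf-sup condition, and two
are too many for Korn's inequality. They obtained stable elements, under some
conditions on the mesh, by adding quadratic or cubic functions; see also
\cite{ZZ}. Jo and Kwak \cite{JK} kept the degree equal to one but added a
penalty. A jump penalty is also the usual remedy for the full Crouzeix--Raviart
space \cite{HL,Brenner}, and it remains in use \cite{GK}. The low order methods
of \cite{LR,LLR,DK} have the degrees of freedom of the Bernardi--Raugel element
\cite{BR} and also contain stabilization terms. The closest result is due to
Zhang \cite{Zhang}. He enriched the continuous linear elements by selected
Crouzeix--Raviart functions and obtained both properties on split meshes of
Hsieh--Clough--Tocher type. Conforming linear elements are likewise stable on
suitably split meshes \cite{FGNZ}. To our knowledge, the question has remained
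open for general meshes.

We answer it affirmatively, in every dimension $d\ge3$, for all the boundary
conditions in \eqref{eq:pde}, and with no assumption on the mesh other than
shape regularity (Theorems~\ref{thm:korn} and~\ref{thm:fortin}).

Our starting point is an observation of Gopalakrishnan, Kogler, Lederer and
Sch\"oberl \cite[Lemma~3.1]{GKLS}, which builds on \cite{Brenner,MW}. The
tangential jump of a piecewise linear field across a facet consists of a mean,
an in-plane strain and an in-plane rotation, and the rotation is the jump of the
normal vorticity. If the vorticity lies in the Raviart--Thomas space, the mean
and the strain therefore account for the whole tangential jump. In \cite{GKLS}
the vorticity is an additional unknown, and normal jumps are excluded by taking
an $H(\div)$-conforming velocity. We arrange for the vorticity to be conforming
automatically. Let $\psi_F$ be the Crouzeix--Raviart basis function of a facet
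$F$ with normal $n_F$. The field $\psi_Fn_F$ has a symmetric gradient. Adding
such fields to a continuous linear field does not change its vorticity, which
stays in the lowest order Raviart--Thomas space. Hence the strain controls all
tangential jumps.

The normal jumps require two further ideas. First, when $d\ge3$, a combination
of the fields $\psi_Fn_F$ is determined on an element by its tangential trace
and its flux on {\em one} facet. Control of the enrichment thus passes from each
element to its neighbors. This step has no planar analogue. Second, the passage
needs somewhere to start. We choose scattered elements, called {\em anchors},
and omit the enrichment on their facets. The inf-sup condition survives, because
a hat function can control the pressure on an anchor and the flux it creates can
be routed around the anchor. There is no conflict with the six coupling
conditions per facet that are shown to be necessary in \cite{GKLS,HLX}. Those
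arguments concern two adjacent elements in isolation, whereas ours uses chains
of elements.

{\bf Outline.} Section~\ref{sec:notation} fixes notation and recalls the weak
form. In Section~\ref{sec:space} we define the space, prove the Korn inequality
and construct a Fortin operator. Section~\ref{sec:method} contains the method
and its error analysis. In Section~\ref{sec:variant} we show that the anchors
can be omitted for the Dirichlet problem on quasiuniform meshes, but not in
general. Section~\ref{sec:counts} compares the numbers of unknowns.

\section{Notation and weak form}\label{sec:notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|_0$ for the inner product and norm of
$L^2(\Omega)$, and use a subscript to indicate any other domain. Our convention
is $(\nabla v)_{ij}=\partial_jv_i$, and $\skw$ denotes the skew part of a
matrix. Let
\[
 V=\{v\in H^1(\Omega,\rr^d): v=0\text{ on }\Gamma_D\}.
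\]
Let $Q=L^2(\Omega)$ if $\Gamma_N\ne\emptyset$, and let $Q$ be the subspace of
functions with mean zero otherwise. The space $\RM$ of rigid displacements in
$V$ is trivial unless $\Gamma_D=\emptyset$.

Let $\T$ be a conforming, shape regular mesh of closed simplices such that
$\Gamma_D$ is a union of facets. The sets of interior, Dirichlet and Neumann
facets are $\F_0$, $\F_D$ and $\F_N$. A facet $F$ has diameter $h_F$, barycenter
$x_F$ and a fixed unit normal $n_F$, which points outward on $\partial\Omega$.
We put $P_F=I-n_F\otimes n_F$. The jump across $F$ is $\jump{\cdot}$, and on a
boundary facet it means the trace. The hat function of a vertex $z$ is
$\varphi_z$. The symbol $h$ denotes the function equal to
$h_T=\operatorname{diam}T$ on each element $T$. The operators $\nabla_h$,
$\eps_h$ and $\div_h$ act element by element, and $\Pi^0$ takes means over
elements or facets, as the context requires.

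We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Omega$,
$\Gamma_D$, $\mu_0$, $\mu_1$, the shape regularity, and the exponent $r$ where
one occurs. In particular, $C$ is independent of the mesh size and of $\lambda$.
We write $a\sim b$ if $a\lesssim b\lesssim a$.

Let $\omega_T$ be the set of elements that meet $T$. Their number is bounded and
their diameters are comparable. We shall use the following property of the mesh.
\begin{itemize}
\item[(C)] Any two elements containing a vertex $z$ are joined by a chain of
distinct elements containing $z$ in which consecutive members share a facet.
\end{itemize}
Indeed, since $\Omega$ is Lipschitz, $z$ has arbitrarily small neighborhoods
whose intersection with $\Omega$ is connected, and removing the simplices of
dimension at most $d-2$ does not disconnect such a set.

Two classical facts are needed; see \cite{AD,BBF}. The first is Korn's
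inequality: for $1<r<\infty$ and $v\in W^{1,r}(\Omega,\rr^d)$ vanishing on
$\Gamma_D$,
\begin{equation}\label{eq:ckorn}
 \inf_{\rho\in\RM}\|v-\rho\|_{W^{1,r}(\Omega)}\lesssim\|\eps(v)\|_{L^r(\Omega)}.
\end{equation}
The second is that every $q\in Q$ equals $\div v$ for some $v\in V$ with
$\|\nabla v\|_0\lesssim\|q\|_0$.

Let $f\in L^2(\Omega,\rr^d)$ and $g\in L^2(\Gamma_N,\rr^d)$. We put
\[
 a_h(u,\xi)=(2\mu\,\eps_h(u),\eps_h(\xi)),\qquad
 \ell(\xi)=(f,\xi)+(g,\xi)_{\Gamma_N},
\]
and assume that $\ell$ vanishes on $\RM$. The weak form of \eqref{eq:pde} is to
find $(u,p)\in V\times Q$ such that
\begin{subequations}\label{eq:weak}
\begin{alignat}{2}
 a_h(u,\xi)-(p,\div\xi)&=\ell(\xi)&&\quad\text{for all }\xi\in V,\\
 (\div u,q)+\lambda^{-1}(p,q)&=0&&\quad\text{for all }q\in Q.
\end{alignat}
\end{subequations}
It has a solution, which is unique up to adding an element of $\RM$ to $u$.
Accordingly, we measure errors in
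\[
 \|\xi\|_{1,h}=\inf_{\rho\in\RM}\big(\|\xi-\rho\|_0+\|\nabla_h(\xi-\rho)\|_0\big).
\]

\section{The finite element space and its properties}\label{sec:space}

For a facet $F$, let $\psi_F=1-d\varphi_z$ on each element that contains $F$,
where $z$ is the vertex of that element opposite to $F$. Let $\psi_F=0$
elsewhere. This function equals one on $F$ and has mean zero on every other
facet, from either side.

Choose a maximal family $\A\subset\T$ of pairwise disjoint elements that do not
meet $\Gamma_D$. Its members are the {\em anchors}. Such a family is found in
one pass through the mesh, by accepting each element that has no vertex on
$\Gamma_D$ or on an element accepted earlier. By maximality,
\begin{equation}\label{eq:max}
 \text{every element has a vertex on $\Gamma_D$ or on an anchor.}
\end{equation}
Let $\F_*$ be the set of facets in $\F_0\cup\F_N$ that are not facets of an
anchor. Our spaces are
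\begin{subequations}\label{eq:spaces}
\begin{align}
 S_h&=\{v_h\in V: v_h|_T\text{ is affine for all }T\in\T\},\\
 W_h&=\spn\{\psi_Fn_F:F\in\F_*\},\\
 V_h&=S_h+W_h,\\
 Q_h&=\{q_h\in Q:q_h|_T\text{ is constant for all }T\in\T\}.
\end{align}
\end{subequations}
The fields in $V_h$ are piecewise affine, and their jumps have mean zero on all
facets in $\F_0\cup\F_D$. Thus $V_h$ lies between $S_h$ and the
Crouzeix--Raviart space. Some of the lemmas hold for the larger space
\[
 \widetilde W_h=\spn\{\psi_Fn_F:F\in\F_0\cup\F_N\}.
\]

\subsection{Control of the enrichment by the strain}

Let $w_h=\sum_Fc_F\psi_Fn_F\in\widetilde W_h$, where $c_F=0$ for $F\in\F_D$.
Consider an element $T$, a vertex $z$ of $T$ and the opposite facet $F$. Let
$h_{T,z}$ be the distance from $z$ to the hyperplane of $F$. The outward normal
of $T$ on $F$ is $n_T=-h_{T,z}\nabla\varphi_z$. Hence, on $T$,
\begin{equation}\label{eq:local}
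 w_h=\sum_{z\in T}\gamma_z^T\Big(\varphi_z-\frac1d\Big)\nabla\varphi_z,
 \qquad
 \gamma_z^T=d\,h_{T,z}\,(n_F\cdot n_T)\,c_F,
\end{equation}
where the sum runs over the vertices of $T$. The gradient
$\nabla w_h=\sum_z\gamma_z^T\,\nabla\varphi_z\otimes\nabla\varphi_z$ is
symmetric. For distinct vertices $y,z$ of $T$ it satisfies
\begin{equation}\label{eq:edge}
 (y-z)\cdot(\nabla w_h|_T)(y-z)=\gamma_y^T+\gamma_z^T .
\end{equation}
We measure $w_h$ by
\[
 N_T=\max_{z\in T}|\gamma_z^T|,\qquad |w_h|_*^2=\sum_Fh_F^{d-2}c_F^2 .
\]
Shape regularity and \eqref{eq:local} give
\begin{equation}\label{eq:scale}
 h_T^{-1}|w_h|+|\nabla w_h|\lesssim h_T^{-2}N_T\ \text{ on }T,
 \qquad |w_h|_*^2\sim\sum_{T\in\T}h_T^{d-4}N_T^2 .
\end{equation}

In the next two lemmas, $u_h=v_h+w_h$ with $v_h\in S_h$ and
$w_h\in\widetilde W_h$, and $\eps_T$ is the norm of the constant matrix
$\eps_h(u_h)|_T$. The symmetry of $\nabla_hw_h$ means that
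\begin{equation}\label{eq:skw}
 \skw\nabla_hu_h=\skw\nabla v_h .
\end{equation}
For $d=3$ this says that the elementwise curl of $u_h$ is the Raviart--Thomas
field $\curl v_h$. The first lemma is the form that the observation from
\cite{GKLS} takes in this situation.

\begin{lemma}[Tangential jumps]\label{lem:tang}
For every $F\in\F_0\cup\F_D$ and every $x\in F$,
\[
 P_F\jump{w_h}(x)=P_F\jump{\eps_h(u_h)}(x-x_F).
\]
\end{lemma}

\begin{proof}
The jump of $w_h$ is affine with mean zero, so it equals
$\jump{\nabla_hw_h}(x-x_F)$. By symmetry,
$\nabla_hw_h=\eps_h(u_h)-\eps(v_h)$. Since $\jump{v_h}=0$ on $F$, we have
$\jump{\nabla v_h}P_F=0$, and therefore $P_F\jump{\eps(v_h)}P_F=0$. As
$x-x_F=P_F(x-x_F)$, the claim follows.
\end{proof}

\begin{lemma}[Passing across a facet]\label{lem:pass}
If two elements $T$ and $T'$ share a facet $F$, then
\begin{align}
 |\gamma_z^T-\gamma_z^{T'}|&\lesssim h_T^2(\eps_T+\eps_{T'})
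 \quad\text{for every vertex $z$ of $F$},\label{eq:pass1}\\
 N_{T'}&\lesssim N_T+h_T^2(\eps_T+\eps_{T'}).\label{eq:pass2}
\end{align}
If $T$ has a facet in $\F_D$, then
\begin{equation}\label{eq:pass3}
 N_T\lesssim h_T^2\eps_T .
\end{equation}
\end{lemma}

\begin{proof}
Orient the jump as the value on $T$ minus the value on $T'$, and put
$\beta_z=\gamma_z^T-\gamma_z^{T'}$ for the vertices $z$ of $F$. Evaluate the
identity of Lemma~\ref{lem:tang} at two distinct vertices $y,z$ of $F$,
subtract, and multiply by $y-z$. By \eqref{eq:edge},
\[
 \beta_y+\beta_z=(y-z)\cdot\jump{\eps_h(u_h)}(y-z).
\]
Because $d\ge3$, the facet has a third vertex $y'$, and
\[
 2\beta_z=(\beta_y+\beta_z)+(\beta_{y'}+\beta_z)-(\beta_y+\beta_{y'}).
\]
This proves \eqref{eq:pass1}. Now let $z\in T$ and $z'\in T'$ be the vertices
opposite to $F$. Then \eqref{eq:local} gives
$|\gamma_{z'}^{T'}|/h_{T',z'}=d|c_F|=|\gamma_z^T|/h_{T,z}$. Together with
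\eqref{eq:pass1}, this proves \eqref{eq:pass2}.

If $F\in\F_D$ is a facet of $T$, the same argument with $\beta_z=\gamma_z^T$
bounds the coefficients at the vertices of $F$ by a multiple of $h_T^2\eps_T$.
The remaining coefficient vanishes because $c_F=0$.
\end{proof}

\subsection{A discrete Korn inequality}

\begin{theorem}[Korn inequality]\label{thm:korn}
The sum $V_h=S_h+W_h$ is direct. For $u_h=v_h+w_h$ with $v_h\in S_h$ and
$w_h\in W_h$,
\begin{equation}\label{eq:equiv}
 \|\eps_h(u_h)\|_0\sim\|\eps(v_h)\|_0+|w_h|_* .
\end{equation}
Moreover, for $1<r<\infty$,
\begin{equation}\label{eq:korn}
 \inf_{\rho\in\RM}\big(\|u_h-\rho\|_{L^r(\Omega)}
 +\|\nabla_h(u_h-\rho)\|_{L^r(\Omega)}\big)
 \lesssim\|\eps_h(u_h)\|_{L^r(\Omega)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $T\in\T$. By \eqref{eq:max}, $T$ shares a vertex $z$ with an element $T_0$
that is an anchor or has a facet in $\F_D$. In the first case $N_{T_0}=0$, since
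no facet of $T_0$ belongs to $\F_*$. In the second case
$N_{T_0}\lesssim h_T^2\eps_{T_0}$ by \eqref{eq:pass3}. By (C), a chain of
elements containing $z$ leads from $T_0$ to $T$, and its length is bounded.
Applying \eqref{eq:pass2} along the chain, we obtain
\begin{equation}\label{eq:key}
 N_T\lesssim h_T^2\max_{K\in\omega_T}\eps_K .
\end{equation}
If $u_h=0$, this forces $w_h=0$, so the sum is direct.

The sets $\omega_T$ have bounded overlap. Hence \eqref{eq:key} and
\eqref{eq:scale} imply $|w_h|_*\lesssim\|\eps_h(u_h)\|_0$ and
\[
 \|h^{-1}w_h\|_{L^r(\Omega)}+\|\nabla_hw_h\|_{L^r(\Omega)}
 \lesssim\|\eps_h(u_h)\|_{L^r(\Omega)} .
\]
Since $\eps(v_h)=\eps_h(u_h)-\nabla_hw_h$, the same bound holds for
$\|\eps(v_h)\|_{L^r(\Omega)}$. This proves one half of \eqref{eq:equiv}, and the
other half follows from \eqref{eq:scale}. Finally, applying \eqref{eq:ckorn} to
$v_h$ and adding the bound for $w_h$ gives \eqref{eq:korn}.
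\end{proof}

\subsection{A Fortin operator}

For $F\in\F_0\cup\F_N$ put $\chi_F=|F|^{-1}\psi_Fn_F$. By the divergence
theorem, for every element $K$,
\begin{equation}\label{eq:flux}
 \int_K\div\chi_F\,dx=
 \begin{cases}n_F\cdot n_K&\text{if $F$ is a facet of $K$},\\0&\text{otherwise}.\end{cases}
\end{equation}
If all $\chi_F$ belonged to $V_h$, we could correct fluxes facet by facet, as in
\cite{BR}. We shall construct substitutes for the missing ones by a local
argument in the spirit of the macroelement technique \cite{Stenberg}.

Consider the graph whose nodes are the elements and one additional node
$\infty$, and whose arcs are the facets in $\F_0\cup\F_N$. An interior facet
joins its two elements, and a Neumann facet joins its element to $\infty$. For
an anchor $A$, let $\N_A$ consist of the elements of $\omega_A\setminus\{A\}$,
together with $\infty$ if $A$ meets $\partial\Omega$. Let $\F_A$ be the set of
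facets that contain a vertex of $A$ but are not facets of $A$.

\begin{lemma}[Paths around an anchor]\label{lem:graph}
For every anchor $A$ we have $\F_A\subset\F_*$. The arcs in $\F_A$ have both
ends in $\N_A$, and they connect $\N_A$.
\end{lemma}

\begin{proof}
No vertex of $A$ lies on $\Gamma_D$ or on another anchor, so
$\F_A\subset\F_*$. The statement about the ends follows from the definitions.
Every facet of $A$ is an arc, and it joins $A$ to a node of $\N_A$. We call
these nodes the neighbors of $A$.

We first connect the neighbors $B'$ and $B''$ across two distinct facets $F'$
and $F''$ of $A$. The set $E=F'\cap F''$ is a simplex of dimension $d-2$. Every
facet containing $E$ contains a vertex of $A$ and is therefore an arc. In the
subgraph formed by these arcs, each element has degree zero or two. The sum of
all degrees is even, so $\infty$ has even degree as well. In a finite graph with
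even degrees, every arc lies on a cycle. A cycle through $F'$ passes through
$A$, and so it also uses $F''$. Deleting $A$ from it leaves a path from $B'$ to
$B''$ with arcs in $\F_A$.

Next, an element $K\in\omega_A\setminus\{A\}$ shares a vertex with $A$. Follow
the chain given by (C) from $K$ to $A$, and stop just before $A$. This joins $K$
to a neighbor by arcs in $\F_A$.

Finally, if $A$ meets $\partial\Omega$, some boundary facet contains a vertex of
$A$. If it is a facet of $A$, then $\infty$ is a neighbor. Otherwise it belongs
to $\F_A$ and joins $\infty$ to an element of $\N_A$.
\end{proof}

\begin{lemma}[Substitutes for the omitted functions]\label{lem:subst}
For every facet $F$ of an anchor $A$ there is a $\theta_F\in V_h$, vanishing
outside the elements of $\omega_A$, such that
\[
 \div_h\theta_F=\div_h\chi_F,\qquad |\nabla_h\theta_F|\lesssim h_A^{-d}.
\]
\end{lemma}

\begin{proof}
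After a change of sign we may assume that $n_F$ points out of $A$. Let
$B\in\N_A$ be the neighbor across $F$. By Lemma~\ref{lem:graph}, each
$K\in\N_A$ is joined to $B$ by a path in $\F_A$ without repeated nodes, which
has bounded length. Sum the functions $\pm\chi_{F'}$ over the arcs $F'$ of this
path, with the signs given by its direction. By \eqref{eq:flux}, the result
$\chi_K\in W_h$ satisfies
\[
 \int_{K'}\div\chi_K\,dx=\delta_{K'K}-\delta_{K'B}\quad\text{for all }K'\in\T,
 \qquad|\nabla_h\chi_K|\lesssim h_A^{-d}.
\]

Choose a vertex $z$ of $A$. Since $z\notin\Gamma_D$, the field
\[
 \zeta=\varphi_z\,m,\qquad m=\frac{\nabla\varphi_z|_A}{|A|\,\big|\nabla\varphi_z|_A\big|^2},
\]
lies in $S_h$. It satisfies $\int_A\div\zeta\,dx=1$ and
$|\nabla\zeta|\lesssim h_A^{-d}$. Put $\alpha_K=\int_K\div\zeta\,dx$ for the
elements $K\in\N_A$. If $\infty\in\N_A$, put
$\alpha_\infty=-\int_\Omega\div\zeta\,dx$. If $\infty\notin\N_A$, then $z$ is an
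interior vertex and $\int_\Omega\div\zeta\,dx=0$. In both cases
\[
 \sum_{K\in\N_A}\alpha_K=-1,\qquad|\alpha_K|\lesssim1 .
\]
Define $\theta_F=\zeta-\sum_{K\in\N_A}\alpha_K\chi_K$. The integral of its
divergence over $A$ is $1$. Over an element $K'\in\N_A$ it is
\[
 \alpha_{K'}-\alpha_{K'}+\delta_{K'B}\sum_{K\in\N_A}\alpha_K=-\delta_{K'B}.
\]
On all other elements $\theta_F$ vanishes. These integrals agree with
\eqref{eq:flux}, and both divergences are piecewise constant. The gradient bound
follows from those for $\zeta$ and $\chi_K$.
\end{proof}

\begin{theorem}[Fortin operator and inf-sup condition]\label{thm:fortin}
There is a linear operator $\Pi_h:V\to V_h$ such that, for all $u\in V$,
\begin{equation}\label{eq:fortin}
 \div_h\Pi_hu=\Pi^0\div u,\qquad
 \|\nabla_h(u-\Pi_hu)\|_0\lesssim\inf_{v_h\in S_h}\|\nabla(u-v_h)\|_0 .
\end{equation}
Consequently, for every $q_h\in Q_h$ there is a $\xi_h\in V_h$ with
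\begin{equation}\label{eq:lbb}
 \div_h\xi_h=q_h,\qquad\|\nabla_h\xi_h\|_0\lesssim\|q_h\|_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $I_h:V\to S_h$ be the Scott--Zhang projection \cite{SZ}, which satisfies
\[
 \|h^{-1}(u-I_hu)\|_0+\|\nabla(u-I_hu)\|_0\lesssim\|\nabla u\|_0 .
\]
Put $\theta_F=\chi_F$ for $F\in\F_*$. With Lemma~\ref{lem:subst}, this defines
$\theta_F$ for all $F\in\F_0\cup\F_N$. Set
\[
 \Pi_hu=I_hu+\sum_{F\in\F_0\cup\F_N}m_F\theta_F,\qquad
 m_F=\int_F(u-I_hu)\cdot n_F\,ds .
\]
Since $u-I_hu$ vanishes on $\Gamma_D$, \eqref{eq:flux} gives for every element
$K$
\[
 \int_K\div\Pi_hu\,dx=\int_K\div I_hu\,dx+\int_{\partial K}(u-I_hu)\cdot n_K\,ds
 =\int_K\div u\,dx .
\]
This is the identity in \eqref{eq:fortin}. If $T$ is an element containing $F$,
the trace inequality yields
\[
 |m_F|\lesssim h_F^{d/2}\big(h_T^{-1}\|u-I_hu\|_T+\|\nabla(u-I_hu)\|_T\big).
\]
Also $\|\nabla_h\theta_F\|_0\lesssim h_F^{-d/2}$, and the supports of the
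$\theta_F$ have bounded overlap. Hence
$\|\nabla_h\Pi_hu\|_0\lesssim\|\nabla u\|_0$. As $\Pi_h$ is the identity on
$S_h$, applying this bound to $u-v_h$ proves the estimate in \eqref{eq:fortin}.
For \eqref{eq:lbb}, take $\xi_h=\Pi_h\xi$, where $\xi\in V$ satisfies
$\div\xi=q_h$ and $\|\nabla\xi\|_0\lesssim\|q_h\|_0$.
\end{proof}

Theorems~\ref{thm:korn} and~\ref{thm:fortin} answer the question posed in the
introduction.

\section{A penalty-free scheme}\label{sec:method}

\subsection{Derivation of the method}

We insert $V_h\times Q_h$ into \eqref{eq:weak} and leave the bilinear forms
unchanged. To obtain pressure robustness, we follow Linke \cite{Linke} and
evaluate the load on an $H(\div)$-conforming reconstruction of the test
function.

Let $\phi_F$ be the lowest order Raviart--Thomas function with
$\phi_F\cdot n_F=1$ on $F$ and zero normal trace on all other facets. For
$\xi_h=v_h+\sum_Fc_F\psi_Fn_F\in V_h$, define
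\[
 R\xi_h=v_h+\sum_Fc_F\phi_F,\qquad
 \bar\xi_h|_F=v_h+c_Fn_F\quad\text{for }F\in\F_N .
\]
Both are well defined because the sum $S_h+W_h$ is direct. The field $R\xi_h$
belongs to $H(\div,\Omega)$, and comparing fluxes gives
\begin{equation}\label{eq:R}
 \div R\xi_h=\div_h\xi_h,\qquad
 R\xi_h\cdot n=0\text{ on }\Gamma_D,\qquad
 R\xi_h\cdot n=\bar\xi_h\cdot n\text{ on }\Gamma_N .
\end{equation}
In particular, $\div_hV_h\subset Q_h$. Let
$\ell_h(\xi_h)=(f,R\xi_h)+(g,\bar\xi_h)_{\Gamma_N}$. The method is to find
$(u_h,p_h)\in V_h\times Q_h$ such that
\begin{subequations}\label{eq:method}
\begin{alignat}{2}
 a_h(u_h,\xi_h)-(p_h,\div_h\xi_h)&=\ell_h(\xi_h)&&\quad\text{for all }\xi_h\in V_h,\\
 (\div_hu_h,q_h)+\lambda^{-1}(p_h,q_h)&=0&&\quad\text{for all }q_h\in Q_h .
\end{alignat}
\end{subequations}
For $\lambda<\infty$ we have $p_h=-\lambda\div_hu_h$, and \eqref{eq:method} is
the plain displacement method with the form
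$a_h(u_h,\xi_h)+\lambda(\div_hu_h,\div_h\xi_h)$. For $\lambda=\infty$, the field
$Ru_h$ is exactly divergence-free.

The next lemma compares a test function with a conforming companion, a device
known from \cite{Gudi,VZ}. We use the abbreviation
\[
 \osc(f,g)=\|h(f-\Pi^0f)\|_0+\|h^{1/2}(g-\Pi^0g)\|_{\Gamma_N}.
\]

\begin{lemma}[Consistency]\label{lem:cons}
Let $\sigma$ be a symmetric matrix field on $\Omega$, and let $\tilde f$ and
$\tilde g$ be vector fields on $\Omega$ and $\Gamma_N$. Suppose that all three
are square integrable and that
\begin{equation}\label{eq:equil}
 (\sigma,\nabla\xi)=(\tilde f,\xi)+(\tilde g,\xi)_{\Gamma_N}\quad\text{for all }\xi\in V.
\end{equation}
Then, for all $\xi_h\in V_h$,
\[
 \big|(\sigma,\eps_h(\xi_h))-(\tilde f,R\xi_h)-(\tilde g,\bar\xi_h)_{\Gamma_N}\big|
 \lesssim\big(\|\sigma-\Pi^0\sigma\|_0+\osc(\tilde f,\tilde g)\big)\|\eps_h(\xi_h)\|_0 .
\]
\end{lemma}

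\begin{proof}
Write $\xi_h=v_h+w_h$ with $w_h=\sum_Fc_F\psi_Fn_F$. The contribution of $v_h$
to the left side vanishes by \eqref{eq:equil}. Let $b_F$ be the multiple of
$\prod_{z\in F}\varphi_z$ that has mean one on $F$, and put
$Jw_h=\sum_Fc_Fb_Fn_F\in V$. The fields $w_h$ and $Jw_h$ have the same mean on
every facet. Hence $\nabla_h(w_h-Jw_h)$ has mean zero on every element, and
$Jw_h-\bar w_h$ has mean zero on every Neumann facet. Using \eqref{eq:equil}
with $\xi=Jw_h$, we find that the expression to be estimated equals
\[
 (\sigma-\Pi^0\sigma,\nabla_h(w_h-Jw_h))+(\tilde f,Jw_h-Rw_h)
 +(\tilde g-\Pi^0\tilde g,Jw_h-\bar w_h)_{\Gamma_N}.
\]
By scaling,
\[
 \|\nabla_h(w_h-Jw_h)\|_0+\|h^{-1}(Jw_h-Rw_h)\|_0
 +\|h^{-1/2}(Jw_h-\bar w_h)\|_{\Gamma_N}\lesssim|w_h|_* ,
\]
and $|w_h|_*\lesssim\|\eps_h(\xi_h)\|_0$ by \eqref{eq:equiv}.

It remains to bound $\|h\tilde f\|_0$. For an element $T$, take
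$\xi=(\prod_{z\in T}\varphi_z)\,\Pi^0\tilde f$ in \eqref{eq:equil}. Then
\[
 \|\Pi^0\tilde f\|_T^2\lesssim(\Pi^0\tilde f,\xi)_T
 =(\Pi^0\tilde f-\tilde f,\xi)_T+(\sigma-\Pi^0\sigma,\nabla\xi)_T .
\]
An inverse inequality now gives
$h_T\|\tilde f\|_T\lesssim h_T\|\tilde f-\Pi^0\tilde f\|_T+\|\sigma-\Pi^0\sigma\|_T$,
which completes the proof.
\end{proof}

\subsection{Locking-free and pressure robust error analysis}

\begin{lemma}[Stability]\label{lem:stab}
Suppose that $(e_h,\eta_h)\in V_h\times Q_h$ solves \eqref{eq:method} with
$\ell_h$ replaced by a functional $G$, and that
$|G(\xi_h)|\le D\|\eps_h(\xi_h)\|_0$ for all $\xi_h\in V_h$. Then
\[
 \|e_h\|_{1,h}+\|\eps_h(e_h)\|_0+\|\eta_h\|_0\lesssim D .
\]
Problem \eqref{eq:method} has a solution, which is unique up to adding an
element of $\RM$ to $u_h$.
\end{lemma}

\begin{proof}
Testing with $(e_h,\eta_h)$ and adding the two equations gives
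\[
 a_h(e_h,e_h)+\lambda^{-1}\|\eta_h\|_0^2=G(e_h).
\]
Hence $\|\eps_h(e_h)\|_0\lesssim D$, and \eqref{eq:korn} bounds
$\|e_h\|_{1,h}$. With $\xi_h$ chosen as in \eqref{eq:lbb} for $q_h=\eta_h$, we
obtain
\[
 \|\eta_h\|_0^2=a_h(e_h,\xi_h)-G(\xi_h)\lesssim D\|\eta_h\|_0 .
\]
Finally, $\RM\subset S_h$, so $\ell_h=\ell=0$ on $\RM$. Thus \eqref{eq:method}
is a square linear system on $(V_h/\RM)\times Q_h$. The case $G=0$ shows that it
is nonsingular.
\end{proof}

\begin{theorem}[Error estimates]\label{thm:error}
Let $(u,p)$ solve \eqref{eq:weak}, let $(u_h,p_h)$ solve \eqref{eq:method}, and
put $\tau=2\mu\,\eps(u)$. Without any regularity assumption,
\begin{equation}\label{eq:err1}
\begin{aligned}
 \|u-u_h\|_{1,h}+\|p-p_h\|_0\lesssim{}&\inf_{v_h\in S_h}\|\nabla(u-v_h)\|_0
 +\|\tau-\Pi^0\tau\|_0\\
 &+\|p-\Pi^0p\|_0+\osc(f,g).
\end{aligned}
\end{equation}
If $u$ is in $H^2$ and $\tau$ is in $H^1$, then we have the pressure robust
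estimate
\begin{equation}\label{eq:err2}
 \|u-u_h\|_{1,h}+\|\Pi^0p-p_h\|_0\lesssim\|h\nabla^2u\|_0+\|h\nabla\tau\|_0 .
\end{equation}
The constants do not depend on $\lambda\in(0,\infty]$.
\end{theorem}

\begin{proof}
Put $e_h=\Pi_hu-u_h$, $\eta_h=\Pi^0p-p_h$ and
$D_0=\inf_{v_h\in S_h}\|\nabla(u-v_h)\|_0$. By the identity in
\eqref{eq:fortin}, the pair $(e_h,\eta_h)$ solves \eqref{eq:method} with the
right side
\[
 G(\xi_h)=a_h(\Pi_hu-u,\xi_h)+G_0(\xi_h),\qquad
 G_0(\xi_h)=(\tau-pI,\eps_h(\xi_h))-\ell_h(\xi_h).
\]
Suppose that $|G_0(\xi_h)|\le D_1\|\eps_h(\xi_h)\|_0$ on $V_h$. Then
Lemma~\ref{lem:stab} and \eqref{eq:fortin} give
\[
 \|\eps_h(u-u_h)\|_0+\|\eta_h\|_0\lesssim D_0+D_1 .
\]
For any $v_h\in S_h$, apply \eqref{eq:ckorn} to $u-v_h$ and \eqref{eq:korn} to
$v_h-u_h$. This shows that
$\|u-u_h\|_{1,h}\lesssim\|\nabla(u-v_h)\|_0+\|\eps_h(u-u_h)\|_0$. Therefore
\begin{equation}\label{eq:abstract}
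 \|u-u_h\|_{1,h}+\|\Pi^0p-p_h\|_0\lesssim D_0+D_1 .
\end{equation}
Lemma~\ref{lem:cons} with $(\sigma,\tilde f,\tilde g)=(\tau-pI,f,g)$ provides a
value of $D_1$ for which \eqref{eq:abstract} implies \eqref{eq:err1}.

Under the additional assumptions, $\nabla p=f+\div\tau$ is square integrable,
and $g=\tau n-pn$ on $\Gamma_N$. Integration by parts and \eqref{eq:R} give
\[
 (\nabla p,R\xi_h)=-(p,\div_h\xi_h)+(pn,\bar\xi_h)_{\Gamma_N}.
\]
The pressure thus cancels from $G_0$, leaving
\[
 G_0(\xi_h)=(\tau,\eps_h(\xi_h))+(\div\tau,R\xi_h)-(\tau n,\bar\xi_h)_{\Gamma_N}.
\]
Apply Lemma~\ref{lem:cons} with
$(\sigma,\tilde f,\tilde g)=(\tau,-\div\tau,\tau n)$. The Poincar\'e and trace
inequalities show that we may take $D_1\lesssim\|h\nabla\tau\|_0$. Since
$D_0\lesssim\|h\nabla^2u\|_0$ by \cite{SZ}, estimate \eqref{eq:err2} follows
from \eqref{eq:abstract}.
\end{proof}

\section{A variant without anchors}\label{sec:variant}

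The space $\widetilde V_h=S_h+\widetilde W_h$ involves no choices, so it is
natural to ask whether the anchors are needed. On simplices, its elementwise
gradient coincides with the gradient reconstruction of Droniou and Kumar
\cite{DK}, whose Korn inequality contains a stabilization term.

\subsection{Failure under traction conditions}

The anchors cannot always be omitted. Let $\Gamma_D=\emptyset$, and let the mesh
consist of two elements $T$ and $T'$ with a common facet $F$. The sum of the hat
functions of the vertices of $F$ is not affine on $T\cup T'$. Hence
$\jump{\nabla\varphi_z}\ne0$ for some vertex $z$ of $F$. By \eqref{eq:local},
the field $w_h=(\varphi_z-1/d)\nabla_h\varphi_z$ belongs to $\widetilde W_h$. It
is discontinuous, but $P_F\jump{\nabla_hw_h}P_F=0$.

On each element choose an affine field with strain $-\nabla w_h$. The difference
of these two fields has no tangential strain on $F$, so it agrees on $F$ with a
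rigid displacement. Adding this displacement to one of them produces a
$v_h\in S_h$ with $\eps(v_h)=-\nabla_hw_h$. Then $v_h+w_h$ is a discontinuous
field with zero strain, and \eqref{eq:korn} fails on $\widetilde V_h$.

\subsection{The Dirichlet problem}

Under Dirichlet conditions, a maximum principle can take the place of the
anchors.

\begin{theorem}[Korn inequality without anchors]\label{thm:variant}
Let $\Gamma_D=\partial\Omega$ and let $\T$ be quasiuniform. Then the sum
$\widetilde V_h=S_h+\widetilde W_h$ is direct, and \eqref{eq:equiv} and
\eqref{eq:korn} with $r=2$ hold on it. Theorems~\ref{thm:fortin}
and~\ref{thm:error} also hold with $\widetilde V_h$ in place of $V_h$. The
constants now depend on the quasiuniformity as well.
\end{theorem}

\begin{proof}
In this proof $h$ is the largest element diameter. Let $u_h=v_h+w_h$ with
$v_h\in S_h$ and $w_h\in\widetilde W_h$. We first show that
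\begin{equation}\label{eq:split}
 |w_h|_*+\|\nabla v_h\|_0\lesssim\|\nabla_hu_h\|_0 .
\end{equation}
For each vertex $z$ fix an element $T(z)$ containing it, and put
\[
 \gamma_z=\gamma_z^{T(z)},\qquad w_z=w_h|_{T(z)}(z),\qquad
 s_z=h^2\max_{T\ni z}\big|\nabla u_h|_T\big| .
\]
On an interior facet $F$ we have
$\jump{w_h}=\jump{u_h}=\jump{\nabla_hu_h}(x-x_F)$. Using this identity and
\eqref{eq:pass1} along the chains given by (C), we obtain
\begin{equation}\label{eq:near}
 |\gamma_z^T-\gamma_z|+h\,\big|w_h|_T(z)-w_z\big|\lesssim s_z
 \quad\text{for all }T\ni z .
\end{equation}
For an edge $[z,y]$ of $T$, formula \eqref{eq:local} gives
\[
 d\,(y-z)\cdot w_h|_T(z)=-(d-1)\gamma_z^T-\gamma_y^T .
\]
Combining this with \eqref{eq:near}, we get
\begin{equation}\label{eq:mv}
 \big|d\,(y-z)\cdot w_z+(d-1)\gamma_z+\gamma_y\big|\lesssim s_z+s_y .
\end{equation}

An interior vertex $z$ is a convex combination of its adjacent vertices $y$.
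Averaging the expression inside the absolute value in \eqref{eq:mv} with the
corresponding weights removes $w_z$. Since $d-1\ge2$, it follows that
\begin{equation}\label{eq:mp}
 |\gamma_z|\le\tfrac12\max_y|\gamma_y|+C\max_y(s_z+s_y),
\end{equation}
where $y$ runs over the vertices adjacent to $z$. For a boundary vertex,
\eqref{eq:pass3} and \eqref{eq:near} give $|\gamma_z|\lesssim s_z$, so
\eqref{eq:mp} holds there too.

Let $B_k(z)$ be the set of vertices that can be reached from $z$ along at most
$k$ edges. Iterating \eqref{eq:mp} on the finite mesh yields
\[
 |\gamma_z|\lesssim\sum_{k\ge1}2^{-k}\max_{y\in B_k(z)}s_y,
 \qquad\text{and hence}\qquad
 \gamma_z^2\lesssim\sum_{k\ge1}2^{-k}\sum_{y\in B_k(z)}s_y^2 .
\]
By quasiuniformity, each vertex $y$ belongs to $B_k(z)$ for at most $Ck^d$
vertices $z$. Summing over $z$ and using \eqref{eq:near}, we find
\[
 \sum_{T\in\T}N_T^2\lesssim\sum_zs_z^2\lesssim h^{4-d}\|\nabla_hu_h\|_0^2 .
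\]
By \eqref{eq:scale}, this bounds $|w_h|_*$ and $\|\nabla_hw_h\|_0$ by a multiple
of $\|\nabla_hu_h\|_0$. This proves \eqref{eq:split}, and also that the sum is
direct.

Next we adapt the classical proof of Korn's first inequality. Let
$M=(\nabla v_h)^{\mathrm T}-(\div v_h)I$, which is piecewise constant. On a
facet $F$,
\[
 Mn_F=\nabla_F(v_h\cdot n_F)-(\div_Fv_h)\,n_F,
\]
where $\nabla_F$ and $\div_F$ involve only tangential derivatives. Thus $Mn_F$
is single valued on interior facets and vanishes on $\partial\Omega$. The jumps
of $u_h$ have mean zero, so integration by parts gives $(M,\nabla_hu_h)=0$. In
view of \eqref{eq:skw}, this identity reads
\[
 \|\skw\nabla_hu_h\|_0^2=(\eps(v_h),\eps_h(u_h))-(\div v_h,\div_hu_h).
\]
By \eqref{eq:split}, the right side is at most
$C\|\nabla_hu_h\|_0\|\eps_h(u_h)\|_0$. Adding $\|\eps_h(u_h)\|_0^2$ to both
sides, we conclude that $\|\nabla_hu_h\|_0\lesssim\|\eps_h(u_h)\|_0$. Together
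with \eqref{eq:split}, \eqref{eq:scale} and the Poincar\'e inequality for $v_h$,
this proves \eqref{eq:equiv} and \eqref{eq:korn} for $r=2$.

Theorem~\ref{thm:fortin} carries over because $V_h\subset\widetilde V_h$.
Section~\ref{sec:method} uses only that theorem, the directness of the sum,
\eqref{eq:equiv}, and \eqref{eq:korn} with $r=2$.
\end{proof}

We do not know whether quasiuniformity is necessary in
Theorem~\ref{thm:variant}. The space $V_h$ does not need it.

\section{Comparison of the numbers of unknowns}\label{sec:counts}

We report no numerical experiments, but the size of the discrete problem is easy
to compare with that of earlier methods. A standard tetrahedral mesh of a cube
with $N$ vertices has asymptotically $7N$ edges and $12N$ facets. It has at most
$N/4$ anchors, so at most $N$ facet functions are omitted from $V_h$.
Table~\ref{tab:counts} lists the resulting counts for methods that use piecewise
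constant pressures on unsplit meshes. The six coupling unknowns per facet of the
hybrid methods in \cite{GKLS} amount to $72N$ on the same mesh.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Method & Degree & Stabilization & Unknowns$/N$\\
\midrule
Penalized Crouzeix--Raviart \cite{HL} & 1 & yes & 36\\
Jo--Kwak \cite{JK} & 1 & yes & 25\\
Li--Rui \cite{LR,LLR} & 1 & yes & 15\\
Hu--Schedensack \cite{HS} & 2 or 3 & no & 21 or 26\\
Bernardi--Raugel \cite{BR} & 3 & no & 15\\
The space $V_h$ of \eqref{eq:spaces} & 1 & no & between 14 and 15\\
\bottomrule
\end{tabular}
\medskip
\caption{Polynomial degree and asymptotic number of displacement or velocity
unknowns per vertex in three dimensions.}\label{tab:counts}
\end{table}

The new space has no more unknowns than the Bernardi--Raugel space, and its
strains are constant on each element. Its element matrices are assembled from at
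most $16$ affine fields. These may be linearly dependent on a single
tetrahedron, but by Theorem~\ref{thm:korn} the corresponding global functions
form a basis of $V_h$.

\end{document}
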